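# Adaptive Routing Under Uncertainty in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study adaptive routing on a directed graph with independent random arc costs, where the goal is to maximize the probability of staying within a budget $T$, or more generally a bounded monotone function of the unspent budget. In existing approximation schemes, the work per arc grows with the budget or with the number of arcs on a route. We show that $(\log T/\epsilon)^{O(1)}$ near-linear passes over the input suffice to compute an $\epsilon$-optimal strategy for all origins and all budgets up to $T$. The budget is not relaxed, the graph may contain cycles, and the cost distributions are arbitrary finitely supported distributions on the positive integers. For the distributionally robust problem, we obtain a near-linear bound when the risk function is Lipschitz or the budget is slightly relaxed.

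## 1. Introduction

### 1.1. Motivation

In the Stochastic On-Time Arrival (SOTA) problem, a traveler chooses each arc after seeing the costs incurred so far and wants to reach a destination within budget (Fan et al. 2005, Nie and Fan 2006). The main obstacle to using this model is computational. A classical shortest path problem attaches one number to each node and is solved in near-linear time. The SOTA problem attaches to each node a whole function of the remaining budget.

Exact evaluation is #P-hard even on a single path (Kleinberg et al. 2000), so these functions must be approximated. The usual analysis adds up one approximation error per arc crossed. Routes with $n$ arcs then require at least $n/\epsilon$ values per node, and the running time is at least quadratic in the size of a sparse network. We ask whether adaptive routing can instead be done in nearly the time of Dijkstra's algorithm.

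The difficulty is greatest when the budget is a hard constraint. The value function is then discontinuous, and perturbing the costs by one unit can change the on-time probability from one to zero.

### 1.2. Related Work

Earlier algorithms fall into three groups. Below, $n$ and $m$ are the numbers of nodes and arcs, and $c_{\min}$ is the smallest possible arc cost.

- **Grids on the budget.** Samaranayake et al. (2012) give a label-setting algorithm, and fast online convolution (Dean 2010) brings the time to $\tilde O(mT)$ for integer costs. Flajolet, Blandin and Jaillet (2014) treat general risk functions and introduce the distributionally robust problem. For Lipschitz risk functions, their guarantee uses on the order of $(n+T/c_{\min})^2/\epsilon$ grid points per node.
- **Grids on the objective.** Hoy and Nikolova (2015) discretize utility levels and obtain an additive fully polynomial scheme for monotone utilities. Halman et al. (2014) give a related framework for monotone dynamic programs. These methods respect the budget, but the number of levels grows with the number of stages. The block-adaptive method of Fu et al. (2018) gives approximation schemes for other stochastic dynamic programs, with running times that are not polynomial in $1/\epsilon$.
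- **Restricted shortest paths.** If each arc either has a fixed cost or fails outright, the SOTA problem becomes the deterministic restricted shortest path problem. Even here, the $\tilde O(mn/\epsilon)$ bound of Lorenz and Raz (2001) stood for directed graphs until Ashvinkumar et al. (2025). Ashvinkumar (2026) recently reached near-linear time. Both recent results relax the budget by a factor $1+\epsilon$.

**Table 1.** Comparison of algorithms. Logarithmic factors and Lipschitz constants are omitted.

| Reference | Problem | Budget | Work per arc or support point |
|---|---|---|---|
| Dean (2010) | SOTA | exact | $T$ |
| Hoy and Nikolova (2015) | monotone risk function | exact | $\mathrm{poly}(n,1/\epsilon)$ |
| Flajolet et al. (2014) | robust, Lipschitz risk function | exact | $(n+T/c_{\min})^2/\epsilon$ |
| Ashvinkumar (2026) | restricted shortest path | relaxed | $\epsilon^{-9}$ |
| **Theorem 1** | monotone risk function, including SOTA | exact | $\mathrm{poly}(1/\epsilon)$ |
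| **Corollary 1** | robust, monotone Lipschitz risk function | exact | $\epsilon^{-2}$ |

Several ingredients of our proofs have precedents. Ashvinkumar (2026) uses auxiliary random counters, with one run of Dijkstra's algorithm per counter state, and Sections 3.2.1 and 4 have the same architecture. Label-setting methods for randomly terminated routes were studied by Andrews and Vladimirsky (2014). Replacing increments by others with the same first two moments goes back to Lindeberg (1922) and, in control, to the Markov chain approximations of Kushner and Dupuis (2001). Krylov (2000) exploits the fact that averages of value functions are supersolutions. The coupling in Lemma 3 is an approximate intertwining in the spirit of Diaconis and Fill (1990), and the outer loop is a scaling method in the spirit of Gabow (1985).

### 1.3. Contributions

1. We give an additive approximation scheme for adaptive routing that runs in near-linear time and does not relax the budget (Theorem 1). To our knowledge, no such scheme was known, even for acyclic graphs. It rests on a structural fact: at any given resolution, the traveler needs to track the budget only through a number of random events that does not depend on the graph.
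2. We show that the robust problem with arbitrary rectangular ambiguity sets reduces to $O(m\eta^{-2}\log(1/\epsilon))$ worst-case expectations when the budget is relaxed by a factor $1+\eta$ (Theorem 2). For monotone Lipschitz risk functions, this replaces the factor $(n+T/c_{\min})^2$ of Flajolet et al. (2014) by $\tilde O(1/\epsilon)$.

The polynomial in Theorem 1 has a very large degree. That theorem is a complexity result and is not meant to be implemented as stated. The algorithm of Theorem 2 is simple and has small exponents.

Section 2 defines the two problems. Sections 3 and 4 treat the nominal and robust problems, and Section 5 gives extensions. The longer proofs are in the appendix.

**Notations.** We write $\mathcal A(i)$ for the set of arcs leaving $i$, and $j$ for the head of the arc $a$ under consideration. A maximum over the empty set is $0$. The symbol $\lceil x\rceil_\gamma$ is $x$ rounded up to a multiple of $\gamma$. Running times count arithmetic operations and comparisons.

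## 2. Problem Formulation

### 2.1. Nominal problem

Let $\mathcal G=(\mathcal V,\mathcal A)$ be a directed graph with a destination $d$ that has no outgoing arc. A strategy chooses the next arc, possibly at random, as a function of the history. Its total cost is $X$, with $X=\infty$ if $d$ is never reached. A traveler with budget $t$ maximizes $\mathbb E[f(t-X)]$.

**Assumption 1.** The risk function $f:\mathbb R\to[0,1]$ is nondecreasing, vanishes on negative arguments, and can be evaluated at unit cost.

**Assumption 2.** Each crossing of an arc $a$ incurs an independent cost $c_a\sim p_a$, observed after the crossing. The distribution $p_a$ is given as a finite list of positive integers and their probabilities.

The SOTA problem is the case $f(t)=1_{t\ge0}$. Since costs and initial budgets are integers, we may take $f(t)=f(\lfloor t\rfloor)$. The optimal values are given, for real $t$, by $u_i(t)=0$ for $t<0$ and

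$$u_d(t)=f(t),\qquad u_i(t)=\max_{a\in\mathcal A(i)}\mathbb E[u_j(t-c_a)]\quad(i\ne d).\tag{1}$$

Each $u_i$ is nondecreasing, and choosing a maximizing arc is optimal. The input size is $N=n+\sum_a|\operatorname{supp}p_a|$.

### 2.2. Distributionally robust problem

Here we keep Assumption 1 and allow real costs and budgets. Each arc has a nonempty ambiguity set $\mathcal P_a$ of distributions on $[c_{\min},\infty)$, with $c_{\min}>0$. Once the traveler has chosen $a$, an adversary who sees the whole past picks the cost distribution from $\mathcal P_a$. The robust values vanish for $t<0$ and satisfy

$$u^{\rm rob}_d(t)=f(t),\qquad u^{\rm rob}_i(t)=\max_{a\in\mathcal A(i)}\ \inf_{p\in\mathcal P_a}\mathbb E_{c\sim p}[u^{\rm rob}_j(t-c)]\quad(i\neq d).\tag{2}$$

This is the dynamic program of the rectangular model of Flajolet et al. (2014, Proposition 3).

## 3. Structural and computational analysis of the nominal problem

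**Theorem 1.** *Let $T\ge1$ be an integer, $\epsilon\in(0,1)$, and $L=1+\lceil\log_2(T+2)\rceil$. There is a deterministic algorithm that runs in time*

$$(N+n\log n)\cdot(L/\epsilon)^{O(1)}$$

*and outputs step functions $\hat u_i$ and a description of a randomized strategy with the following property. For every node $i$ and every integer $0\le t\le T$, the strategy started at $i$ with budget $t$ satisfies*

$$u_i(t)-\epsilon\ \le\ \hat u_i(t)\ \le\ \mathbb E[f(t-X)]\ \le\ u_i(t).$$

*Each routing decision takes $(L/\epsilon)^{O(1)}$ operations and uniform random draws.*

Throughout this section we use the parameters

$$U=T+1,\quad \delta=\frac1{\lceil 17L/\epsilon\rceil},\quad \lambda=2^{-20}\delta^4,\quad R=\frac{2}{\lambda^{2}\delta^{3}},\quad \xi=\frac{\delta}{R}.\tag{3}$$

The numbers $R$ and $1/\xi$ are integers, and $2^{19}\lambda^3R=\delta$.

We make two reductions. First, we cap all costs at $U$, which changes nothing for budgets below $U$. Second, we round $f$ down to multiples of $\delta$, which lowers the value of every strategy by at most $\delta$. Until the proof of Theorem 1, $f$ and $u$ refer to this modified instance.

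### 3.1. Structure of near-optimal strategies

A *plan* is a randomized history-dependent rule that, at each step, either crosses an arc or stops, and that stops within a bounded number of steps. Given functions $h=(h_i)_{i\in\mathcal V}$, the *$h$-payoff* of a plan is $h_i(t)$, where $i$ and $t$ are the node and the remaining budget at which it stops.

Fix a scale $\eta>0$ and put $\|x\|=\min\{|x|/\eta,1\}$. Let $\nu_a$ be a median of $p_a$ that belongs to its support. The *activity* of the arc $a$ is

$$\alpha_a=\mathbb E\,\|c_a-\nu_a\|^2 .$$

Suppose we know the value functions up to an error $\eta$ in the budget. The first lemma says that this error can be removed by a plan whose total activity is bounded independently of the graph.

**Lemma 1.** *Let $\kappa\geq 0$. Suppose the functions $h_i$ take values in $[0,1]$, that $h_d=f$, and that $h_i(t)\ge u_i(t-\eta)-\kappa$ for all $i$ and all $t\le U$. Then from every state $(i,t)$ with $t\le U$ there is a plan whose expected $h$-payoff is at least $u_i(t)-\kappa-12\delta$ and whose crossed arcs always have total activity at most $\delta^{-3}$.*

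The proof is in Appendix A.1. The idea is that an error $\eta$ matters only where $u$ is steep at scale $\eta$. Activity at such places creates variance in a bounded supermartingale, so there can be little of it.

Bounded activity may still be spread over very many slightly random arcs. We therefore concentrate it into rare events. Put $\Delta=\lambda\eta$ and $\rho=\eta/8$. Call an outcome of $c_a$ *central* if $|c_a-\nu_a|\le\Delta$, and a *tail* outcome otherwise. Let $\chi_a>0$ be the probability of a central outcome, and let $\mu_a$ and $\sigma_a^2$ be the conditional mean and variance of such an outcome.

The *surrogate network* has costs $\tilde c_a$. It has the same tail outcomes, with the same probabilities. Conditionally on a central outcome,

$$\tilde c_a=\begin{cases}\ell_a:=\mu_a-\sigma_a^2/(2\Delta)&\text{with probability }1-\beta_a,\\ \mu_a+2\Delta&\text{with probability }\beta_a,\end{cases}\qquad \beta_a=\frac{\sigma_a^2}{\sigma_a^2+4\Delta^2}.$$

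The traveler is told whether each outcome is central. Every outcome other than $\ell_a$ is called a *surprise*. Its probability is $\theta_a=1-\chi_a+\chi_a\beta_a$.

**Lemma 2.** *In both networks, the central outcomes have conditional mean $\mu_a$ and variance $\sigma_a^2$, and lie within $2\Delta$ of $\mu_a$. Moreover,*

$$1\le\ell_a\le U,\qquad \theta_a\le\alpha_a/\lambda^2,\qquad \chi_a\sigma_a^2\le5\Delta^2\theta_a .$$

*Proof.* The two moment identities follow by substitution. We have $\sigma_a^2\le\mathbb E[(c_a-\nu_a)^2\mid\text{central}]\le\Delta^2$. This gives the claim on the range. It also gives $\beta_a\ge\sigma_a^2/(5\Delta^2)$, and hence the last inequality. Next,

$$\theta_a\le1-\chi_a+\chi_a\sigma_a^2/\Delta^2\le\mathbb E\min\{(c_a-\nu_a)^2/\Delta^2,1\}\le\alpha_a/\lambda^2 .$$

Finally, let $x_0\ge1$ be the smallest central value of $c_a$. All central values lie in $[x_0,x_0+2\Delta]$, so $\sigma_a^2\le \mathbb E[(c_a-x_0)^2\mid\text{central}]\le2\Delta(\mu_a-x_0)$. Hence $x_0\le\ell_a\le\mu_a\le U$. ∎

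Matching two moments is enough to move adaptive plans between the networks, in either direction.

**Lemma 3.** *Let the functions $h_i$ be nondecreasing with values in $[0,1]$, and let $t+\rho\le U$. Given a plan from $(i,t)$ in one network, there is a plan from $(i,t+\rho)$ in the other whose expected $h$-payoff is lower by at most*

$$2^{19}\lambda^3\ \mathbb E\sum\theta_a .$$

*The sum runs over the crossings made by the given plan in its own network. The new plan crosses only sequences of arcs that the given plan can cross. When the given plan is in the surrogate network, the new plan needs $O(1)$ additional operations per step.*

The proof is in Appendix A.2.

### 3.2. Solution methodology

Lemmas 1–3 reduce the work at one scale to routing through at most $R$ surprises. We handle one surprise at a time and then pass from coarse scales to fine ones.

A *staircase* is a nondecreasing right-continuous function $(-\infty,U]\to[0,1]$ that takes finitely many values and vanishes on negative arguments. It is stored as a list of *corners* $(b,q)$, where $b$ is $0$ or a jump point and $q$ is the value at $b$.

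#### 3.2.1. Routing until the first surprise

We are given staircases $h_i$ on the nodes and $g_a$ on the arcs, with $g_a\le h_j$. At $(i,t)$, the traveler may stop and collect $h_i(t)$, or choose an arc $a$. With probability $\theta_a$, the trip then ends with payoff $g_a(t)$. Otherwise it continues from $(j,t-\ell_a)$. The optimal value vanishes for $t<0$ and satisfies

$$z_i(t)=\max\Big\{h_i(t),\ \max_{a\in\mathcal A(i)}\big[(1-\theta_a)z_j(t-\ell_a)+\theta_ag_a(t)\big]\Big\}.\tag{4}$$

Routes can still be long, so we can afford neither coarse rounding of the $\ell_a$ nor coarse rounding of the values after each arc. Put

$$K=\lceil8\xi^{-2}\ln(8U/\xi)\rceil,\qquad\gamma=\frac{\xi}{4(U+2)} .$$

**Proposition 1.** *Let $H$ be the total number of corners of the $h_i$ and $g_a$. In time $O(K^4H+K^2n\log n)$ one can compute staircases $h_i^+\ge h_i$ and a Markov rule such that, for all $i$ and $t\le U$:*

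*(a) $h_i^+(t)\ge z_i(t-\xi)-\xi$;*

*(b) the rule started at $(i,t)$ has expected payoff at least $h_i^+(t)$.*

*The rule stops at negative budgets, and each decision takes $O(K^3\log(1/\gamma))$ operations and one evaluation of $h_i$. If the values of $h_i$ are multiples of $\xi/4$, so are those of $h^+_i$.*

We describe the algorithm here and prove its correctness in Appendix A.3.

**Tokens.** Imagine $M$ tokens traveling together. Given an arc $a$ and a number $q\in[0,1]$, each token independently *survives* with probability $1-\theta_a$, *wins* with probability $\theta_aq$, and is lost otherwise. Let $M'$ and $W$ be the numbers of survivors and winners, and write $\mathbb E_{a,q}$ for expectation in this experiment. With $S_{M,k}(p)=\mathbb P(\mathrm{Bin}(M,p)\ge k)$, we have

$$\mathbb E_{a,q}\big[S_{M',\,k-W}(p)\big]=S_{M,k}\big((1-\theta_a)p+\theta_aq\big).\tag{5}$$

Indeed, both sides are the probability of at least $k$ wins when every survivor later wins with probability $p$.

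**Labels.** The label $B_i(M,k)$ can be read as the budget needed at $i$ for $k$ out of $M$ tokens to win, including a fair premium to insure against a penalty $2U$ in case of failure. For $0\le M\le K$, the boundary labels are

$$B_i(M,k)=-U\quad(k\le0),\qquad B_i(M,k)=U\quad(k>M).$$

For $1\le k\le M$, we compute labels satisfying

$$B_i(M,k)=\min\Big(\{U,\ B_i^{\rm stop}(M,k)\}\cup\{B_a(M,k):a\in\mathcal A(i)\}\Big),\tag{6}$$

where

$$B_i^{\rm stop}(M,k)=\min_{\text{corners }(b,q)\text{ of }h_i}\big\lceil b+2U(1-S_{M,k}(q))\big\rceil_\gamma,$$

$$B_a(M,k)=\min_{\text{corners }(b,q)\text{ of }g_a}\Big\lceil\max\big\{B_j(M,k),\ b,\ \ell_a+\mathbb E_{a,q}[B_j(M',k-W)]\big\}\Big\rceil_\gamma .$$

We process the pairs $(M,k)$ in increasing order of $M$. Since $M'=M$ forces $W=0$, the only unknown in $B_a(M,k)$ is $B_j(M,k)$. We start from the tentative labels $\min\{U,B_i^{\rm stop}(M,k)\}$, settle nodes in increasing order, and evaluate $B_a(M,k)$ when $j$ is settled. Because $B_a(M,k)\ge B_j(M,k)$, this run of Dijkstra's algorithm solves (6). The resulting labels lie in $[0,U]$. We store the arc, if any, that attains each of them.

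**Recovering values.** Let $y_i(t)$ be the least multiple $p$ of $\gamma$ in $[0,1]$ such that

$$t-B_i(M,k)<2U\,S_{M,k}(p)\qquad\text{for all }1\le k\le M\le K.\tag{7}$$

The value $p=1$ always qualifies. This inverts a binomial tail, as in a Clopper–Pearson confidence bound. The output is

$$h_i^+(t)=\max\Big\{h_i(t),\ \tfrac\xi4\big(\lfloor4y_i(t)/\xi\rfloor-1\big)\Big\}.\tag{8}$$

#### 3.2.2. Scaling procedure

An *$(\eta,\kappa)$-solution* consists of staircases $w_i$, with $w_d=f$ and values that are multiples of $\xi/4$, together with a strategy in the original network. We require that the strategy started at any $(i,t)$ with $t\le U$ satisfies

$$u_i(t-\eta)-\kappa\ \le\ w_i(t)\ \le\ \mathbb E[f(t-X)].\tag{9}$$

Given such a solution, a *refinement* proceeds as follows.

1. Build the surrogate network at scale $\eta$ and set $h^0=w$.
2. For $r=1,\dots,R$, apply Proposition 1 with $h=h^{r-1}$ and $g_a(t)=\mathbb E[h_j^{r-1}(t-\tilde c_a)\mid\text{surprise}]$, taking $g_a=0$ if $\theta_a=0$. Call the output $h^r$.
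3. Set $w'_d=f$ and $w'_i(t)=\max\{h_i^R(t-\rho)-\delta,\,0\}$ for $i\ne d$.

The requirement $g_a\le h_j$ in step 2 holds because surrogate costs are positive.

**Proposition 2.** *If $w$ is part of an $(\eta,\kappa)$-solution and $\eta\ge1$, then $w'$ is part of an $(\eta/2,\kappa+16\delta)$-solution. The new strategy runs the $R$ rules of step 2 in reverse order, through Lemma 3, and then hands control to the old strategy.*

The proof is in Appendix A.4. The old error $\kappa$ is carried over with coefficient one, so errors only add up across scales.

**Proof of Theorem 1.** Since $2^{L-1}>U$, the staircases $w_d=f$ and $w_i=0$ for $i\ne d$, with an arbitrary strategy, form a $(2^{L-1},0)$-solution. The corners of $f$ are found by binary search. After $L$ refinements, we have a $(1/2,16L\delta)$-solution $w$.

For an integer budget $t\le T$, run its strategy with budget $t+\frac12$ and set $\hat u_i(t)=w_i(t+\frac12)$. The cost $X$ is an integer, so $f(t+\frac12-X)=f(t-X)$. By (9),

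$$u_i(t)-16L\delta\le\hat u_i(t)\le\mathbb E[f(t-X)].$$

Undoing the rounding of $f$ adds at most $\delta$ to the error, for a total of at most $17L\delta\le\epsilon$.

*Complexity analysis.* Every node staircase has $O(1/\xi)$ corners, and $g_a$ has $O(|\operatorname{supp}p_a|/\xi)$ corners, found by sorting. Thus $H=O(N/\xi)$. There are $LR$ calls to Proposition 1, with $R=O(\delta^{-11})$, $1/\xi=O(\delta^{-12})$ and $K=O(\delta^{-25})$. The total time is $O((N+n\log n)\,\delta^{-124})$, and $1/\delta=O(L/\epsilon)$. A routing decision consults each of the $LR$ rules at most once. ∎

All labels are rounded to multiples of $\gamma$, so precision does not build up along routes or across rounds. If the probabilities of each arc are given over a common denominator, the preprocessing uses numbers whose lengths are polynomial in $L/\epsilon$ and in the lengths of those denominators.

## 4. Computational analysis of the robust problem

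The symbols $\eta,\gamma,\Delta,K$ take new values in this section. An *inner problem* is the minimization over $p\in\mathcal P_a$ of the expectation of a continuous piecewise affine function with equally spaced breakpoints. We assume that inner problems are solved from below, with error at most $\iota\ge0$.

**Theorem 2.** *Let $T>0$, $\eta\in(0,1]$ and $\epsilon\in(0,1/2]$. For some $K=O(\eta^{-2}\log(1/\epsilon))$, solving $m(K+1)$ inner problems and performing $O(K(m+n\log n))$ further operations yields a randomized strategy such that, from every origin $s$ and against every adversary,*

$$\mathbb E\big[f((1+\eta)T-X)\big]\ \ge\ u_s^{\rm rob}(T)-\epsilon-\iota\,(1+T/c_{\min}).$$

### 4.1. Discretization scheme

Put $\gamma=\eta/6$, $\Delta=\gamma^2T/\ln(2/\epsilon)$ and $K=\lceil(1+2\gamma)T/\Delta\rceil$. Then

$$(1+2\gamma)T\le K\Delta\le(1+3\gamma)T.$$

Let $\langle c\rangle$ be $c/\Delta$ rounded at random to an adjacent integer, without bias. We compute numbers $v_i(k)$ for integers $k\le K$, with $v_i(k)=0$ for $k<0$ and $v_d(k)=f(k\Delta)$. Define

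$$F_a(k)=\inf_{p\in\mathcal P_a}\mathbb E\big[v_j(k-\langle c\rangle)\big].$$

Averaging over the rounding interpolates $v_j$ linearly, so computing $F_a(k)$ is an inner problem. This is the interpolation used by Flajolet et al. (2014). The differences are that our step $\Delta$ may be far larger than $c_{\min}$ and that the traveler actually carries out the random rounding.

### 4.2. Solution procedure

For $k=0,\dots,K$, give each node $i\ne d$ the tentative label $v_i(k-1)$ and the arc stored for $(i,k-1)$, which is arbitrary for $k=0$. Settle the nodes in decreasing order of their labels. When $j$ is settled, compute $F_a(k)$ for each arc $a$ entering $j$. If the computed value exceeds the label of the tail of $a$, update that label and store $a$.

The strategy keeps a counter $k$, initially equal to $K$. At node $i$ it takes the arc stored for $(i,k)$, observes the cost $c$, and subtracts $\langle c\rangle$ from the counter. Once the counter is negative, it acts arbitrarily. Appendix A.5 shows that this strategy satisfies Theorem 2.

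**Corollary 1.** *If $f$ is $(\Lambda/T)$-Lipschitz with $\Lambda\ge1$, then an $\epsilon$-optimal robust strategy for the budget $T$ can be computed with $O(m\Lambda^2\epsilon^{-2}\log(1/\epsilon))$ inner problems.*

*Proof.* Apply Theorem 2 with $\epsilon/3$ in place of $\epsilon$, with $\eta=\epsilon/(3\Lambda)$, and with $\iota=\epsilon/(3+3T/c_{\min})$. Then use $f(T-X)\ge f((1+\eta)T-X)-\Lambda\eta$. ∎

For ambiguity sets given by confidence intervals on a fixed number of piecewise affine statistics with a fixed number of pieces, Flajolet et al. (2014, Sections 4.3.3–4.3.4) solve the successive inner problems of an arc in amortized time $O(\log J\cdot\log(1/\iota))$, where $J$ is the number of grid points in the support. With their routine, Corollary 1 takes total time $\tilde O(m\Lambda^2/\epsilon^2)$.

## 5. Extensions

**Budgets for a prescribed confidence level.** Take $f(t)=1_{t\ge0}$. Suppose that $t^*\le T$ is the least budget with which $d$ can be reached from $i$ with probability at least $q$. Let $\hat t$ be the least integer with $\hat u_i(\hat t)\ge q-\epsilon$ and $\hat t\geq 0$. By Theorem 1, $\hat t\le t^*$, and the strategy meets the budget $\hat t$ with probability at least $q-\epsilon$. One preprocessing serves all origins and all levels $q$.

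**Robust values with a hard budget.** Suppose each $\mathcal P_a$ has a stochastically largest element that satisfies Assumption 2. This happens when the set is defined by integer upper bounds on the support and on finitely many quantiles. By monotonicity, that element attains the infimum in (2). Theorem 1 then approximates the robust *value* in near-linear time without relaxing the budget.

We have not obtained a near-linear bound with a hard budget for general ambiguity sets. Lemma 1 uses the linearity of the expectation in (1), and the simulation in Lemma 3 needs to know the cost distributions.

## Appendix A. Omitted Proofs

### A.1. Proof of Lemma 1

Follow an optimal Markov strategy for (1). After crossing an arc $a$, toss an independent coin that shows heads with probability $\delta^2\alpha_a$. Stop at the first heads, at a node without outgoing arcs (including $d$), or when the budget is negative. Let $a_1,\dots,a_\tau$ be the crossed arcs and $(i_k,t_k)$ the successive states. We have $\tau\le U+1$. Since at most one coin shows heads,

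$$\mathbb E\sum_{k\le\tau}\alpha_{a_k}\le\delta^{-2}.\tag{10}$$

Put $\omega_j(x)=u_j(x)-u_j(x-\eta)$. We claim that

$$\mathbb E\sum_{k\le\tau}\alpha_{a_k}\,\omega_{i_k}(t_k)^2\le108.\tag{11}$$

To prove this, define

$$\bar u_j(x)=\frac1{3\eta}\int_{x-2\eta}^{x+\eta}u_j(x')\,dx'.$$

Averaging (1) gives $\bar u_i(x)\ge\mathbb E[\bar u_j(x-c_a)]$ for every $a\in\mathcal A(i)$. Hence $G_k=1-\bar u_{i_k}(t_k)$, stopped at $\tau$, is a submartingale with values in $[0,1]$. Conditionally on the past, the expectation of $G_k^2$ is at least $G_{k-1}^2$ plus the variance of $G_k$. The expected sum of these conditional variances is therefore at most $1$.

We now bound each variance from below. Almost everywhere on $[x-\eta,x+\eta]$, the derivative of $\bar u_j$ is at least $\omega_j(x)/(3\eta)$, and it is nonnegative elsewhere. So, for all $x,x'$,

$$|\bar u_j(x')-\bar u_j(x)|\ge\tfrac13\,\omega_j(x)\,\|x'-x\|.$$

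For any number $c$, the definition of a median gives $\mathbb E\|c_a-c\|^2\ge\frac12\|\nu_a-c\|^2$. By the triangle inequality for $\|\cdot\|$,

$$\alpha_a\le2\,\mathbb E\|c_a-c\|^2+2\|c-\nu_a\|^2\le6\,\mathbb E\|c_a-c\|^2 .$$

With $c,c'$ independent copies of $c_a$, we obtain

$$\operatorname{Var}\bar u_j(x-c)=\tfrac12\mathbb E\big(\bar u_j(x-c)-\bar u_j(x-c')\big)^2\ge\tfrac1{18}\mathbb E\big[\omega_j(x-c)^2\|c-c'\|^2\big]\ge\tfrac{\alpha_a}{108}\,\mathbb E\,\omega_j(x-c)^2 .$$

Summing along the trajectory proves (11).

The process $u_{i_k}(t_k)$ is a martingale, so $\mathbb E\,u_{i_\tau}(t_\tau)=u_i(t)$. If the last coin shows heads, then $h_{i_\tau}(t_\tau)\ge u_{i_\tau}(t_\tau)-\omega_{i_\tau}(t_\tau)-\kappa$. Otherwise $i_\tau=d$ or $u_{i_\tau}(t_\tau)=0$, and so $h_{i_\tau}(t_\tau)\ge u_{i_\tau}(t_\tau)$. By Cauchy–Schwarz, (10) and (11), the expected loss is at most

$$\kappa+\delta^2\,\mathbb E\sum_{k\le\tau}\alpha_{a_k}\omega_{i_k}(t_k)\le\kappa+\delta\sqrt{108}\le\kappa+11\delta .$$

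Finally, stop also before any crossing that would take the total activity above $\delta^{-3}$. By (10) and Markov's inequality, this changes the run with probability at most $\delta$. ∎

### A.2. Proof of Lemma 3

**Smoothing.** Let $\varphi$ be the density of a sum of four independent uniform variables on $[0,\rho/4]$. Its third derivative is the convolution of one uniform density with three signed measures of total variation norm $8/\rho$. Hence $\int|\varphi'''|\le512/\rho^3$.

Let $C$ be a central outcome of $a$ in either network. By Taylor's formula and Lemma 2, the density $\mathbb E\,\varphi(\cdot-C)$ differs from $\varphi(\cdot-\mu_a)+\frac12\sigma_a^2\varphi''(\cdot-\mu_a)$ in $L^1$ by at most

$$\tfrac16\,\mathbb E|C-\mu_a|^3\int|\varphi'''|\le\frac{512\,\Delta\sigma_a^2}{3\rho^3}.$$

Total variation distance is half the $L^1$ distance. So the same quantity bounds the total variation distance $d_a$ between the two smoothed central laws. Using Lemma 2 and $\Delta/\rho=8\lambda$,

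$$\chi_ad_a\le\tfrac{2560}3(8\lambda)^3\theta_a\le2^{19}\lambda^3\theta_a.\tag{12}$$

**The new plan.** Let $Q_a$ be the conditional law of a central outcome in the network of the given plan. The new plan runs the given plan on a simulated history and keeps a buffer $D\in[0,\rho]$, initially drawn from $\varphi$. When the given plan chooses $a$, the traveler crosses $a$ and observes a cost $c$.

- A tail outcome is reported unchanged to the given plan.
- For a central outcome, put $Z=D+c$. Report a central value $x$ drawn with probability proportional to $Q_a(x)\varphi(Z-x)$, and set the buffer to $Z-x$. If all these weights vanish, abort and stop.

Unless it aborts, the new plan stops when the given plan does. Every reported outcome is possible for the given plan, which proves the claim on arc sequences. In the surrogate network $Q_a$ has at most two atoms, which proves the claim on the additional work.

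At each step, the old buffer plus the true cost equals the new buffer plus the reported cost. Without an abort, the true total cost therefore exceeds the reported total by at most $\rho$. The true $h$-payoff from $(i,t+\rho)$ is then at least the simulated $h$-payoff from $(i,t)$.

**The law of the simulated history.** Let $\mathcal L_k$ be the law of the history of the given plan after $k$ steps in its own network. Histories include the plan's random choices and are frozen once it stops. The pair formed by the simulated history and the buffer is a Markov chain with an absorbing abort state.

Suppose that this pair has law $\mathcal L_k\otimes\varphi$ after $k$ steps. The next arc $a$ is chosen without looking at the buffer. Tail outcomes have the same probabilities in both networks and leave the buffer unchanged.

For a central outcome, our rule samples from the conditional law of an independent pair $(x,D')\sim Q_a\otimes\varphi$ given $x+D'=Z$. If $Z$ had law $Q_a*\varphi$, the output would have law exactly $Q_a\otimes\varphi$. The actual law of $Z$ is at distance $d_a$ from $Q_a*\varphi$.

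After one step, the law of the pair is thus within $\mathbb E[\chi_ad_a]$ of $\mathcal L_{k+1}\otimes\varphi$. The expectation is taken in the network of the given plan, and a stopped plan contributes $0$. Markov kernels do not increase total variation distance, so these errors add up over $k$. By (12), the final simulated history is within $2^{19}\lambda^3\,\mathbb E\sum\theta_a$ of its ideal law. Payoffs lie in $[0,1]$, and assigning simulated payoff $0$ to an abort completes the proof. ∎

### A.3. Proof of Proposition 1

**Running time.** For $t<0$ we have $y_i(t)=0$. For a multiple $p\ge\gamma$ of $\gamma$, (7) shows that

$$y_i(t)\ge p\iff t\ge\min_{1\le k\le M\le K}\big[B_i(M,k)+2US_{M,k}(p-\gamma)\big].$$

Thus $h_i^+$ is a staircase, computable from $O(1/\xi)$ such thresholds and the corners of $h_i$. There are $O(K^2)$ runs of Dijkstra's algorithm. In each run, every corner is examined once at cost $O(K^2)$. This gives the stated time. The claim on multiples of $\xi/4$ is clear from (8).

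**Part (b).** The boundary labels and (7) give

$$t-B_j(M,k)\le2US_{M,k}(y_j(t))\qquad(t\le U,\ 0\le M\le K,\ k\in\mathbb Z).\tag{13}$$

The rule stops at $(i,t)$ if $t<0$ or if $y_i(t)\le h_i(t)+\gamma(\lfloor t\rfloor+1)$. Suppose it does not stop, and put $p=y_i(t)-\gamma$. Then $p>h_i(t)\ge0$. By the minimality of $y_i(t)$, some pair $1\le k\le M\le K$ satisfies

$$t-B_i(M,k)\ge2US_{M,k}(p)>0.\tag{14}$$

Both $y_i(t)$ and such a pair can be found by binary search in time $O(K^3\log(1/\gamma))$. By (14), $B_i(M,k)<t\le U$. Note also that $S_{M,k}$ is strictly increasing on $[0,1]$.

Suppose this label were attained by a corner $(b,q)$ of $h_i$. Then $b<t$, and

$$2US_{M,k}(p)\le t-b-2U+2US_{M,k}(q)\le2US_{M,k}(q).$$

This would give $p\le q\le h_i(t)$, a contradiction.

The label is therefore attained by an arc $a$ and a corner $(b,q)$ of $g_a$. The rule takes this arc. Since $b\le B_i(M,k)<t$, we have $q\le g_a(t)$. By (14), the definition of $B_a$, (13) and (5),

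$$2US_{M,k}(p)\le\mathbb E_{a,q}\big[t-\ell_a-B_j(M',k-W)\big]\le2US_{M,k}\big((1-\theta_a)y_j(t-\ell_a)+\theta_aq\big).$$

It follows that

$$y_i(t)-\gamma\le(1-\theta_a)y_j(t-\ell_a)+\theta_ag_a(t).$$

As $\ell_a\ge1$, induction on $\lfloor t\rfloor$ shows that, for $t\geq0$, the expected payoff of the rule is at least

$$\max\{h_i(t),\ y_i(t)-\gamma(\lfloor t\rfloor+1)\}.$$

Since $\gamma(U+1)\le\xi/4$, this is at least $h_i^+(t)$. For $t<0$ both sides of (b) vanish.

**Part (a).** Let $z^0=h$, and obtain $z^r$ by substituting $z^{r-1}$ in the right-hand side of (4). Each $z_i^r$ is nondecreasing, is at least $h_i$, and vanishes on negative arguments. Also $z_i^r(t)=z_i(t)$ for $t<r$, so $z^{U+1}=z$. We prove by induction on $r$ that

$$B_i(M,k)\le t+2U\big(1-S_{M,k}(z_i^r(t))\big)+(r+1)\gamma\tag{15}$$

for all $t\in[-U,U]$, $0\le M\le K$ and $k\in\mathbb Z$.

If $k\le0$, this follows from $-U\le t$. If $k>M$, or if $k\ge1$ and $t<0$, the binomial tail is zero and (15) follows from $B_i(M,k)\le U$. So let $1\le k\le M$ and $t\ge0$, and put $\zeta=z_i^r(t)$.

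If $\zeta=h_i(t)$, which covers $r=0$, use the corner $(b,\zeta)$ of $h_i$ with $b\le t$ in $B_i^{\rm stop}$.

Otherwise $\zeta=(1-\theta_a)z_j^{r-1}(t-\ell_a)+\theta_aq$ for some arc $a$ and some corner $(b,q)$ of $g_a$ with $b\le t$ and $q=g_a(t)$. Put $I=t+2U(1-S_{M,k}(\zeta))+r\gamma$. Each of the three terms in the definition of $B_a(M,k)$ is at most $I$:

- Since $g_a\le h_j\le z_j^{r-1}$, we have $\zeta\le z_j^{r-1}(t)$. The induction hypothesis at $(j,t)$ gives $B_j(M,k)\le I$.
- We have $b\le t\le I$.
- Since $t-\ell_a\ge-U$, the induction hypothesis applies at $(j,t-\ell_a)$. Together with (5), it gives $\ell_a+\mathbb E_{a,q}[B_j(M',k-W)]\le I$.

Rounding up adds at most $\gamma$, so (6) yields (15).

Part (a) is trivial for $t<\xi$. For $t\in[\xi,U]$, put $\zeta=z_i(t-\xi)$ and $y=y_i(t)$, and suppose that $\zeta-y\ge\xi/2$. Take $k=\lceil K(y+\zeta)/2\rceil$. Combine (13) at $t$ with (15) at $t-\xi$ and $r=U+1$. Hoeffding's inequality then gives

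$$\tfrac34\xi\le2U\big(S_{K,k}(y)+1-S_{K,k}(\zeta)\big)\le4Ue^{-K\xi^2/8}\le\tfrac12\xi,$$

a contradiction. Hence $y>\zeta-\xi/2$, and (8) gives $h_i^+(t)\ge y-\xi/2\ge\zeta-\xi$. ∎

### A.4. Proof of Proposition 2

The functions $w'_i$ are staircases whose values are multiples of $\xi/4$. We check the two inequalities of (9).

**The strategy attains $w'$.** Define plans $\pi^r$ in the surrogate network as follows. The plan $\pi^0$ stops at once. The plan $\pi^r$ follows the rule of round $r$ until that rule stops or a surprise occurs, and then continues with $\pi^{r-1}$ from the current state.

By Proposition 1(b) and induction, $\pi^r$ has expected $w$-payoff at least $h^r$. The plan $\pi^R$ meets at most $R$ surprises. The expected number of surprises is $\mathbb E\sum\theta_a$, so $\mathbb E\sum\theta_a\le R$.

Apply Lemma 3 to $\pi^R$ started at $(i,t-\rho)$. Since $2^{19}\lambda^3R=\delta$, we get a plan from $(i,t)$ in the original network with expected $w$-payoff at least $h_i^R(t-\rho)-\delta$. When this plan stops, launch the old strategy from the true state. By (9), the resulting strategy has value at least $w'_i(t)$.

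**$w'$ is nearly optimal.** Let $V_i^r(t)$ be the best expected $w$-payoff in the surrogate network among plans that stop no later than their $r$-th surprise. Then $V^0=w$. By dynamic programming, $V^r$ solves (4) with stopping payoff $w$ and arc payoff $\mathbb E[V_j^{r-1}(t-\tilde c_a)\mid\text{surprise}]$. We claim that

$$h_i^r(t)\ge V_i^r(t-r\xi)-r\xi .\tag{16}$$

This holds for $r=0$. Assume it for $r-1$, put $x=(r-1)\xi$, and let $z$ solve the instance of (4) in round $r$. The stopping payoffs of that instance at $t$ are at least $w_i(t-x)$. Its arc payoffs at $t$ are at least those defining $V^r$ at $t-x$, minus $x$. Induction on $\lfloor t\rfloor$ gives $z_i(t)\ge V_i^r(t-x)-x$. Proposition 1(a) now gives (16).

It remains to bound $V^R_i(t)$ from below for $t\leq U$. Take the plan of Lemma 1 from $(i,t-\rho)$, with $h=w$. By Lemma 2, it always satisfies $\sum\theta_a\le\lambda^{-2}\delta^{-3}=R/2$. Lemma 3 turns it into a surrogate plan from $(i,t)$ that obeys the same bound and has expected $w$-payoff at least $u_i(t-\rho)-\kappa-13\delta$.

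Let $J$ be the running number of surprises of this plan. Since $1+\theta_a\le e^{\theta_a}$, the process $2^J\exp(-\sum\theta_a)$ is a supermartingale. The probability of reaching $R$ surprises is therefore at most $(e/4)^{R/2}\le\delta$. Forcing a stop at the $R$-th surprise gives

$$V_i^R(t)\ge u_i(t-\rho)-\kappa-14\delta .$$

Combining this with (16) and $R\xi=\delta$, we find for $i\neq d$

$$w'_i(t)\ge u_i(t-2\rho-\delta)-\kappa-16\delta\ge u_i(t-\eta/2)-\kappa-16\delta,$$

because $2\rho=\eta/4$ and $\delta\le1/4\le\eta/4$. For $i=d$, the inequality follows from $w'_d=f$. ∎

### A.5. Proof of Theorem 2

**The labels.** Each $v_j$ is nondecreasing by construction. Hence $F_a$ is nondecreasing and $F_a(k)\le v_j(k)$. In particular, no arc can improve the label of a node that is already settled. For $i\ne d$ and $0\le k\le K$, it follows that

$$v_i(k)\ge F_a(k)-\iota\ \text{ for all }a\in\mathcal A(i),\qquad v_i(k)\le F_a(k)\ \text{ for the stored arc }a.\tag{17}$$

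For an inherited arc, the second inequality follows by induction from $F_a(k-1)\le F_a(k)$. Nodes other than $d$ without outgoing arcs have label $0$. Each level uses one inner problem per arc and one run of Dijkstra's algorithm, which gives the operation count.

**The rounding error.** Along any trajectory, let $X_r$ be the true cost of the first $r$ arcs, and let $Y_r$ be the sum of their rounded costs $\Delta\langle c\rangle$. If $x$ is the fractional part of $c/\Delta$, then

$$\mathbb E\big[e^{\pm\gamma(\langle c\rangle-c/\Delta)}\mid c\big]\le\exp\big(x(e^{\pm\gamma}-1\mp\gamma)\big)\le e^{\gamma^2c/\Delta}.$$

Thus $\exp\big((\pm\gamma(Y_r-X_r)-\gamma^2X_r)/\Delta\big)$ is a supermartingale for every strategy and every adversary. By the maximal inequality for nonnegative supermartingales, each of the two events

$$\pm(Y_r-X_r)\le\gamma X_r+\gamma T\quad\text{for all }r\tag{18}$$

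has probability at least $1-\epsilon/2$. Write $X$ and $Y$ for the totals at $d$. Both are infinite if a run is ended elsewhere.

**The label $v_s(K)$ is large.** Let the traveler follow maximizing arcs in (2) from $(s,T)$, until the true budget is negative or no arc is available. This takes at most $1+T/c_{\min}$ steps. Keep the counter on the side, and let the adversary choose distributions that come arbitrarily close to attaining $F_a(k)$.

The robust value of the true state is a submartingale, so $\mathbb E f(T-X)\ge u_s^{\rm rob}(T)$. By (17), up to an arbitrarily small term,

$$\mathbb E f(K\Delta-Y)\le v_s(K)+\iota(1+T/c_{\min}).$$

On the event (18) with the plus sign, $X\le T$ implies $Y\le X+2\gamma T$. So $f(T-X)\le f(K\Delta-Y)$ on that event, and

$$v_s(K)\ge u_s^{\rm rob}(T)-\epsilon/2-\iota(1+T/c_{\min}).\tag{19}$$

**The strategy nearly attains $v_s(K)$.** Run the strategy of Section 4.2 against any adversary, until the counter is negative or no arc is available. This happens almost surely, because each step lowers the counter with probability at least $\min\{1,c_{\min}/\Delta\}$. By (17), the current label is a bounded submartingale. Hence $\mathbb E f(K\Delta-Y)\ge v_s(K)$.

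On the event (18) with the minus sign, $Y\le K\Delta$ implies $X\le(1+4\gamma)T/(1-\gamma)\le2T$. Then $X\le Y+3\gamma T$, and so $K\Delta-Y\le(1+6\gamma)T-X$. Since $6\gamma=\eta$,

$$\mathbb E f((1+\eta)T-X)\ge v_s(K)-\epsilon/2 .$$

Together with (19), this proves the theorem. ∎
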